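\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
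\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Counting perfect forms over number fields\\ of large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the order of growth of the number of perfect forms of rank $n\geq 2$ over number fields of a given signature, and we prove an asymptotic formula along sequences of fields with no recurring subfield other than $\QQ$. Along such sequences, almost all Vorono\"{\i} domains are simplicial if and only if the space of forms has dimension at most $9$. For Bianchi groups we obtain a power saving error term and show that almost all cells are ideal tetrahedra, as Scheckelhoff, Thalagoda and Yasaki had observed numerically. The proofs compare $\OO_F^n$ with a random lattice, which in the Bianchi case is symplectic.
\end{abstract}

\section{Introduction}

Let $F$ be a number field and $\OO_F$ its ring of integers. A positive definite form in $n$ variables over $F$, quadratic at the real places and Hermitian at the complex ones, is \emph{perfect} if it can be recovered from its minimum on $\OO_F^n$ and the vectors attaining it. By the work of Vorono\"{\i} \cite{Vor} and Koecher \cite{Koe}, the perfect forms fall into a finite number $p(F)$ of classes under scaling and $\GL_n(\OO_F)$. These classes index the top-dimensional cells of a complex with which one computes presentations and cohomology of $\GL_n(\OO_F)$. How their number and their shape depend on $F$ has so far been known mostly from tables. The classical theory can be found in \cite{Mar}, and the computed cases are surveyed in \cite[Section 2]{STY}.

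In this paper we fix $n\geq 2$ and the signature of $F\neq\QQ$, and let the discriminant $D_F$ grow. We prove that $p(F)$ has the exact order of magnitude $|D_F|^{(n^2-1)/2}R_F$, where $R_F$ is the regulator. More precisely, we show that
\begin{equation}\label{main}
p(F)\sim c\,|D_F|^{(n^2-1)/2}\,R_F\,\zeta_F(2)\cdots\zeta_F(n)
\end{equation}
along every sequence of fields in which no subfield other than $\QQ$ occurs infinitely often. In prime degree this only means that $|D_F|\to\infty$. The constant $c>0$ depends on $n$ and the signature alone. We also show that, along such a sequence, the proportion of simplicial cells tends to $1$ exactly when the space of forms has dimension at most $9$.

The most extensive data are due to Scheckelhoff, Thalagoda and Yasaki \cite{STY}, who enumerated the binary perfect forms over all imaginary quadratic fields with $|D_F|\leq 5000$. Here the cells are ideal polytopes in hyperbolic $3$-space. These authors proved the lower bound $p(F)\geq E(F)/15$, where
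\begin{equation}\label{E}
E(F)=\frac{|D_F|^{3/2}\zeta_F(2)}{8\pi^2v_3}
\end{equation}
and $v_3$ is the volume of a regular ideal tetrahedron. They observed that tetrahedra appear to dominate as $|D_F|$ grows, and that $p(F)/E(F)$ appears to approach a limit larger than $1$. We prove both statements. As for upper bounds, van Woerden's volume argument \cite{vW} for $F=\QQ$ was recently extended by de la Torre Dur\'an \cite{dlT} to totally real and CM fields, with a dependence $|D_F|^{O(n^2)}$ on the discriminant. His bound is explicit in $n$ and in the degree, which ours is not. We know of no earlier matching bounds, and of no earlier asymptotic formula.

Our method is to forget the $\OO_F$-module structure. Forms over $F$ constitute a subspace of the quadratic forms on $(F\otimes\RR)^n$, and perfection relative to a subspace makes sense for any $\ZZ$-lattice (see \cite{Sch}). This lets us write $p(F)$ as a covolume times the mean value, over an orbit in the space of lattices, of a function that does not depend on $F$. Counting by equidistribution of orbits is a well-established technique, see for instance \cite{EM}, and we use the theorems of Mozes and Shah \cite{MS} and of Einsiedler, Margulis and Venkatesh \cite{EMV}. Lattices over number fields have also been compared with random lattices in \cite{GSV}, by moments and in a different range of parameters. For Bianchi groups our orbits are confined to the symplectic lattices of \cite{BS}, and the statement on tetrahedra needs a separate geometric argument.

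We do not treat unary forms. The constant $c$ is obtained as an integral, which we have not evaluated. For sequences with a recurring subfield we get the order of magnitude only.

Section 2 sets up perfect forms for an arbitrary lattice. In Section 3 we express $p(F)$ as a mean value and find its order of magnitude. Formula (\ref{main}) is proved in Section 4, except for Bianchi groups, which are the subject of Section 5. Section 6 deals with simplicial cells, using two families of examples that are worked out in Section 7.

\section{Preliminaries}

\subsection{Forms}

We fix integers $r,s\geq0$ with $d=r+2s\geq2$, and $n\geq 2$. Constants may depend on $r,s,n$ throughout. Put
$$\KK=\RR^r\times\CC^s,\qquad V=\KK^n,\qquad m=\dim_\RR V=nd.$$
The factors of $\KK$ are called \emph{places} and are indexed by $\sigma$. Let $\Sigma$ be the space of matrices $h\in\KK^{n\times n}$ equal to their conjugate transpose $h^*$. Its dimension is
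$$N=r\,\frac{n(n+1)}2+sn^2.$$
We regard $h\in\Sigma$ as the quadratic form $h[x]=\sum_\sigma x_\sigma^*h_\sigma x_\sigma$ on $V$. The identity matrix gives the Euclidean norm $|x|^2$, and $\tr h$ and $\det h$ refer to the quadratic form. The functional $h\mapsto h[x]$ is represented by $q(x)=xx^*\in\Sigma$.

Let $\PP\subset\Sigma$ be the cone of positive definite forms and $\PP_1$ its subset of forms of determinant $1$. We shall use the groups
$$G=\{g\in\GL_n(\KK) : |{\det}_\RR\, g|=1\},\qquad H=\SL_n(\KK),$$
and the compact sets $B_t=\{h\in\PP_1: t^{-1}|x|^2\leq h[x]\leq t|x|^2 \text{ for all } x\}$, for $t>1$.

\subsection{Perfect forms of an arbitrary lattice}

Let $X$ be the space of $\ZZ$-lattices of covolume $1$ in $V$, with its $\SL(V)$-invariant probability measure $\mu_X$. For $\Lambda\in X$ and $h\in\PP$, let $S_\Lambda(h)$ be the set of \emph{minimal vectors}, that is, the nonzero $x\in\Lambda$ minimising $h[x]$. For $g\in G$ we have $S_{g\Lambda}(h)=gS_\Lambda(g^*hg)$. The group
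$$\Aut(\Lambda,h)=\{g\in G: g\Lambda=\Lambda,\ g^*hg=h\}$$
is finite.

\begin{defn}
The \emph{Vorono\"{\i} domain} of $h$ is the convex cone spanned by the $q(x)$ with $x\in S_\Lambda(h)$. The form $h$ is \emph{$\Lambda$-perfect} if this cone spans $\Sigma$.
\end{defn}

A $\Lambda$-perfect form in $\PP_1$ is determined by its minimal vectors. The next lemma is the usual argument with Ryshkov's polyhedron (see \cite{Sch}), which needs no rationality of $\Lambda$.

\begin{lemma}\label{vertex}
Let $\Lambda\in X$, and let $h_0\in\PP$ satisfy $h_0[x]\geq1$ for all nonzero $x\in\Lambda$. Put $S_0=\{x\in\Lambda: h_0[x]=1\}$, which may be empty. Then there is a $\Lambda$-perfect form $h\in B_t$ with $S_0\subset S_\Lambda(h)$, where $t$ depends only on an upper bound for $\tr h_0$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the closed convex set of all $h\in\Sigma$ with $h[x]\geq1$ on $\Lambda\setminus\{0\}$. Such an $h$ is positive semidefinite. Hermite's inequality, applied to $h+\varepsilon$ with $\varepsilon\to0$, gives $\det h\geq\gamma_m^{-m}$, where $\gamma_m$ is Hermite's constant. So the elements of $\mathcal R$ with trace at most $\tr h_0$ lie in a compact subset of $\PP$ that depends only on a bound for $\tr h_0$.

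Consider the face of $\mathcal R$ on which $h[x]=1$ for all $x\in S_0$. It contains $h_0$. The trace attains its minimum on this face, and an extreme point $h$ of the set of minimisers is an extreme point of $\mathcal R$. If a nonzero $h'\in\Sigma$ vanished on all $x\in\Lambda$ with $h[x]=1$, then $h\pm\varepsilon h'$ would lie in $\mathcal R$ for small $\varepsilon$. Hence $h$ is perfect with minimum $1$, and we rescale it to determinant $1$.
\end{proof}

We shall also count perfect forms of prescribed shape.

\begin{defn}
A \emph{type} is a collection $\TT$ of finite subsets of $V$, stable under $\GL_n(\KK)$, such that for each $k$ the condition $\{x_1,\dots,x_k\}\in\TT$ is semi-algebraic. A $\Lambda$-perfect form $h$ is \emph{of type $\TT$} if $S_\Lambda(h)\in\TT$.
\end{defn}

For instance, having a given number of minimal vectors is a type, and so is having a simplicial Vorono\"{\i} domain.

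\subsection{The lattices of a number field}

From now on $F$ is a number field of signature $(r,s)$, and we identify $F\otimes\RR$ with $\KK$. Define $a_F>0$ by $a_F^{2d}=4^s/|D_F|$. Then $\Lambda_F=a_F\OO_F^n$ belongs to $X$, and its stabiliser in $G$ is $\Gamma=\GL_n(\OO_F)$. The $\Lambda_F$-perfect forms are Koecher's perfect forms over $F$. We write $p(F)$ for the number of $\Gamma$-orbits of those in $\PP_1$, and $p_\TT(F)$ for the number of orbits of type $\TT$.

Let $\KK_1$ be the group of elements of $\KK$ of norm $\pm1$. The determinant maps $G/\Gamma$ onto $\KK_1/\OO_F^\times$, whose volume is a constant times $R_F/w_F$. Here $w_F$ is the number of roots of unity in $F$, which is bounded in terms of $d$. The fibre over $\theta$ is the closed orbit $Hg\Lambda_F\subset X$, where $\det g=\theta$. Let $\nu_{F,\theta}$ be the $H$-invariant probability measure on this orbit. The $G$-invariant probability measure $\nu_F$ on $G\Lambda_F$ is the average of the $\nu_{F,\theta}$.

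We need two classical formulas of Siegel and Weil, which both use $n\geq2$ (see \cite[Chapter III]{Weil}). The first is the volume formula for $\SL_n(\OO_F)$. For a fixed Haar measure on $G$ it gives
\begin{equation}\label{volume}
\vol(G/\Gamma)=\frac{\kappa}{w_F}\,\VV(F),\qquad \VV(F)=|D_F|^{(n^2-1)/2}R_F\prod_{j=2}^n\zeta_F(j),
\end{equation}
with $\kappa>0$ independent of $F$. The second is the mean value formula
$$\int\sum_{0\neq x\in\Lambda}f(x)\,d\nu_{F,\theta}(\Lambda)=\int_Vf(x)\,dx$$
for measurable $f\geq 0$. It implies
\begin{equation}\label{tight}
\nu_{F,\theta}\{\Lambda:\Lambda\text{ has a nonzero vector of length}<\varepsilon\}=O(\varepsilon^m),
\end{equation}
uniformly in $F$ and $\theta$.

\section{A mean value}

Fix $t>1$ and a type $\TT$. For $\Lambda\in X$ put
$$\Phi_\TT(\Lambda)=\sum_h|\Aut(\Lambda,h)|,$$
where $h$ runs over the $\Lambda$-perfect forms of type $\TT$ in $B_t$. We write $\Phi$ when all perfect forms are counted. No number field enters this definition.

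\begin{lemma}\label{tame}
The function $\Phi_\TT$ is bounded on $X$. For $\Lambda_0\in X$ and a compact semi-algebraic set $\Omega\subset\SL(V)$, the function $g\mapsto\Phi_\TT(g\Lambda_0)$ is semi-algebraic on $\Omega$. In particular, $\Phi_\TT$ is continuous $\mu_X$-almost everywhere.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of a shortest nonzero vector of $\Lambda$. Every minimal vector of a form in $B_t$ has length at most $t\ell$. By packing balls of radius $\ell/2$, we see that $\Lambda$ has at most $(2t+1)^m$ such vectors. A perfect form in $B_t$ is determined by a subset of them, so the number of terms in $\Phi_\TT(\Lambda)$ is bounded. Each term is the order of a finite subgroup of $\GL_m(\ZZ)$, and is bounded as well.

For $g\in\Omega$ and $h\in B_t$, the forms $x\mapsto h[gx]$ range over a compact set of positive definite forms. Their minimal vectors in $\Lambda_0$ therefore lie in one finite set, and their automorphisms in one finite subset of $\GL(\Lambda_0)$. Choose subsets $S$ and $A$ of these two sets. Consider those $g\in\Omega$ for which some $g\Lambda_0$-perfect $h\in B_t$ of type $\TT$ has minimal vectors $gS$ and automorphism group $gAg^{-1}$. By the Tarski--Seidenberg theorem they form a semi-algebraic set. As $h$ is unique, $\Phi_\TT(g\Lambda_0)$ is the sum over $(S,A)$ of $|A|$ times the indicator function of this set. Finally, the boundary of a semi-algebraic subset of $\SL(V)$ has positive codimension.
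\end{proof}

\begin{lemma}\label{unfold}
There is a constant $\beta_t>0$ such that, for every $F$,
$$p_\TT(F)=\frac{\kappa}{\beta_t\,w_F}\;\VV(F)\int_X\Phi_\TT\,d\nu_F.$$
\end{lemma}

\begin{proof}
For $g\in G$ put $g\cdot h=(g^{-1})^*hg^{-1}$. This action is transitive on $\PP_1$ and $G$ is unimodular. Hence the volume $\beta_t$ of $\{g\in G:g\cdot h\in B_t\}$ is the same for all $h\in\PP_1$. Let $h$ run over representatives of the $\Gamma$-orbits of $\Lambda_F$-perfect forms of type $\TT$ in $\PP_1$. The stabiliser of $h$ in $\Gamma$ is $\Aut(\Lambda_F,h)$, so that
$$\Phi_\TT(g\Lambda_F)=\sum_h\sum_{\gamma\in\Gamma}\mathbf 1_{B_t}(g\gamma\cdot h).$$
Integration over $G/\Gamma$ gives $\beta_t\,p_\TT(F)$. Now use (\ref{volume}).
\end{proof}

\begin{theorem}\label{order}
There are constants $c_1,c_2>0$ such that every number field $F$ of signature $(r,s)$ satisfies
$$c_1|D_F|^{(n^2-1)/2}R_F\leq p(F)\leq c_2|D_F|^{(n^2-1)/2}R_F.$$
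\end{theorem}

\begin{proof}
We have $1\leq\zeta_F(j)\leq\zeta(j)^d$, and $w_F$ is bounded. By Lemma \ref{unfold} it is enough to bound $\int\Phi\,d\nu_F$ above and below, for one value of $t$. The upper bound is given by Lemma \ref{tame}. By (\ref{tight}) there is an $\varepsilon>0$, independent of $F$, such that the lattices with no nonzero vector shorter than $\varepsilon$ have $\nu_F$-measure at least $1/2$. For these lattices Lemma \ref{vertex} applies to $h_0[x]=\varepsilon^{-2}|x|^2$. It shows that $\Phi\geq1$ on them if $t$ is large enough in terms of $\varepsilon$.
\end{proof}

\section{Equidistribution}

\begin{defn}
A sequence $(F_i)$ of number fields of signature $(r,s)$ is \emph{primitive} if no number field other than $\QQ$ embeds into infinitely many of the $F_i$.
\end{defn}

We shall identify the limit of $\nu_{F_i}$ with the help of the following well-known fact.

\begin{lemma}\label{lie}
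Let $W$ be a finite-dimensional complex vector space. An irreducible Lie subalgebra $\mathfrak m\subset\mathfrak{sl}(W)$ that contains an element of rank one is either $\mathfrak{sl}(W)$ or the symplectic algebra of an alternating form on $W$.
\end{lemma}

\begin{proof}
The algebra $\mathfrak m$ is semisimple. The lines of $\mathfrak m$ spanned by elements of rank one form a projective variety, so one of them is fixed by a Borel subgroup. It is spanned by the highest root vector of a simple ideal. This vector is the tensor product of highest weight vectors of $W$ and $W^*$. Thus the highest root of that ideal is $\lambda+\lambda^*$, where $\lambda$ and $\lambda^*$ are the highest weights of $W$ and $W^*$. The other simple ideals then act trivially, so $\mathfrak m$ is simple. A highest root is a sum of two nonzero dominant weights only in type $A_l$, where it is $\varpi_1+\varpi_l$, and in type $C_l$, where it is $2\varpi_1$. Hence $W$ is the standard representation or its dual.
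\end{proof}

Fix a norm on the space of alternating forms on $V$. Let $b(F,\theta)$ be the infimum of the norms of the nonzero $H$-invariant alternating forms that take integer values on the lattices in the support of $\nu_{F,\theta}$. We put $b(F,\theta)=\infty$ if there is no such form.

\begin{lemma}\label{fibres}
If $(F_i)$ is primitive and $b(F_i,\theta_i)\to\infty$, then $\nu_i=\nu_{F_i,\theta_i}$ converges weakly to $\mu_X$.
\end{lemma}

\begin{proof}
By (\ref{tight}) and Mahler's criterion, we may assume that $\nu_i$ converges to a probability measure $\mu$. Each $\nu_i$ is ergodic for a unipotent one-parameter subgroup of $H$ that is nontrivial at every place. By the theorem of Mozes and Shah \cite[Theorem 1.1]{MS}, $\mu$ is the invariant measure on a closed orbit $M\Lambda$ of a closed subgroup $M\subset\SL(V)$. Moreover, there are $g_i\to1$ in $\SL(V)$ such that
$$g_i\Lambda\in\operatorname{supp}\nu_i\subset g_iM\Lambda$$
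for all large $i$. We discard the other indices. As $H$ is connected and the stabiliser of $\Lambda$ is countable, it follows that $g_i^{-1}Hg_i\subset M$.

Put $V_\QQ=\QQ\Lambda$. The lattice $g_i\Lambda$ lies in $G\Lambda_{F_i}$. This gives a $\QQ$-linear isomorphism $F_i^n\cong V_\QQ$, under which $\mathfrak{sl}_n(F_i)$ becomes a subalgebra $\mathfrak h_i\subset\mathfrak{sl}(V_\QQ)$ spanning the Lie algebra of $g_i^{-1}Hg_i$. Let $\mathfrak m$ be the Lie algebra over $\QQ$ generated by all the $\mathfrak h_i$. It is contained in the Lie algebra of $M$.

The associative algebra generated by $\mathfrak h_i$ is $F_i^{n\times n}$. So $\mathfrak m$ acts irreducibly on $V_\QQ$, and its commutant embeds into every $F_i$. Since the sequence is primitive, this commutant is $\QQ$. By Wedderburn's theorem $\mathfrak m$ generates $\End(V_\QQ)$, and so $\mathfrak m\otimes\CC$ is irreducible. It contains elements of rank one, because $\mathfrak h_i\otimes\CC$ is the sum of $d$ copies of $\mathfrak{sl}_n(\CC)$ acting on $d$ copies of $\CC^n$. We may therefore apply Lemma \ref{lie}.

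If $\mathfrak m\otimes\CC$ is symplectic, then $\mathfrak m$ preserves a nonzero alternating form on $V_\QQ$, which we scale to be integral on $\Lambda$. Its transform by $g_i$ is $H$-invariant, integral on $g_i\Lambda$, and of bounded norm. This contradicts $b(F_i,\theta_i)\to\infty$. Hence $\mathfrak m=\mathfrak{sl}(V_\QQ)$, so $M=\SL(V)$ and $\mu=\mu_X$.
\end{proof}

\begin{theorem}\label{asymptotic}
Assume that $(r,s,n)\neq(0,1,2)$, and let $(F_i)$ be primitive. Then $\nu_{F_i}$ converges weakly to $\mu_X$, and for every type $\TT$
$$\lim_{i\to\infty}\frac{p_\TT(F_i)}{\VV(F_i)}=c_\TT=\frac{\kappa}{2\beta_t}\int_X\Phi_\TT\,d\mu_X.$$
In particular, (\ref{main}) holds with a constant $c>0$ that does not depend on the sequence.
\end{theorem}

\begin{proof}
If $n\geq3$, there is no nonzero $H$-invariant alternating form on $V$. Lemma \ref{fibres} then applies to every sequence $(\theta_i)$, and $\nu_{F_i}\to\mu_X$ follows by averaging.

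Now let $n=2$, so that $r+s\geq2$. We first note that $R_{F_i}\to\infty$. Otherwise Minkowski's theorem, applied to the logarithmic unit lattices, would give infinitely many $F_i$ a unit of infinite order with bounded conjugates. There are only finitely many such algebraic integers of degree at most $d$, and none of them is rational. This contradicts primitivity.

The $H$-invariant alternating forms are $\Tr_{\KK/\RR}(\lambda\det(x,y))$ with $\lambda\in\KK$. We may measure them by $\|\lambda\|=\max_\sigma|\lambda_\sigma|$. Such a form is integral on $g\Lambda_F$, where $\det g=\theta$, if and only if $\xi=\lambda a_F^2\theta$ lies in the inverse different $\mathfrak d^{-1}$. If moreover $\lambda\neq0$, then
$$|\Nm\lambda|=4^{-s}\Nm(\xi\mathfrak d)\geq4^{-s}.$$
Suppose that $\|\lambda\|\leq C$. Then the integral ideal $\xi\mathfrak d$ has bounded norm, so the number of possibilities for it is bounded in terms of $C$ and $d$. For each of them we may fix $\xi$, at the cost of multiplying $\theta$ by a unit. The coordinates of $\lambda$ are bounded above and below in terms of $C$. So $\theta=\xi a_F^{-2}\lambda^{-1}$ lies in a translate of a compact subset of $\KK_1$ that depends only on $C$. Consequently, the proportion of $\theta\in\KK_1/\OO_F^\times$ with $b(F,\theta)<C$ is $O_C(1/R_F)$.

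We can thus choose $C_i\to\infty$ so slowly that the proportion of $\theta$ with $b(F_i,\theta)<C_i$ tends to $0$. Lemma \ref{fibres} applies to every sequence $(\theta_i)$ that avoids these exceptional sets. Again $\nu_{F_i}\to\mu_X$ follows by averaging.

In both cases Lemma \ref{tame} now gives $\int\Phi_\TT\,d\nu_{F_i}\to\int\Phi_\TT\,d\mu_X$. By primitivity $w_{F_i}=2$ for large $i$, and the formula follows from Lemma \ref{unfold}. The constant $c$ is positive by Theorem \ref{order}.
\end{proof}

\begin{rem}\label{anyt}
Being the limit of $p_\TT(F_i)/\VV(F_i)$, the number $c_\TT$ does not depend on $t$. So $c_\TT>0$ as soon as $\Phi_\TT$ is positive on a nonempty open set for some $t$.
\end{rem}

\section{Bianchi groups}

In this section $F$ is imaginary quadratic with $D_F<-4$, and $n=2$. Thus $V=\CC^2$, $H=\SL_2(\CC)$ and $N=4$. The symplectic form
$$\omega(x,y)=\im\det(x,y)$$
is $H$-invariant. It is integral on $\Lambda_F$, because $a_F^2=2/\sqrt{|D_F|}$. So the orbits $H\Lambda_F$ all lie in the space $Y\cong\Sp_4(\RR)/\Sp_4(\ZZ)$ of lattices that are self-dual for $\omega$. Let $\mu_Y$ be the invariant probability measure on $Y$.

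The Siegel space $\mathfrak S$ is the set of positive definite quadratic forms $Q[x]=\omega(x,Jx)$ with $J\in\Sp(V)$ and $J^2=-1$. It is a single orbit of $\Sp(V)$, of dimension $6$. It contains $|x|^2$, for which $Jx=(-i\bar x_2,i\bar x_1)$, and hence it contains $\PP_1$.

\subsection{The asymptotic formula}

\begin{theorem}\label{bianchi}
There is a $\delta>0$ such that, for every type $\TT$,
$$p_\TT(F)=\bigl(c_\TT+O_\TT(|D_F|^{-\delta})\bigr)\,|D_F|^{3/2}\zeta_F(2),\qquad c_\TT=\frac{\kappa}{2\beta_t}\int_Y\Phi_\TT\,d\mu_Y.$$
In particular, (\ref{main}) holds in this case too, with $c>0$.
\end{theorem}

\begin{proof}
We have $G=\mathrm U(1)H$, and $\Phi_\TT$ is invariant under the scalars $\mathrm U(1)$. So in Lemma \ref{unfold} we may replace $\nu_F$ by the measure $\nu=\nu_{F,1}$ on $H\Lambda_F\subset Y$.

The group $H$ is the stabiliser of $\re\det$ in $\Sp(V)$, and the inclusion of Lie algebras is the standard one, $\mathfrak{so}(3,1)\subset\mathfrak{so}(3,2)$. This subalgebra is maximal and has trivial centraliser. Thus \cite[Theorem 1.3]{EMV} applies. It provides a $\delta_0>0$ and a Sobolev norm $\mathcal S$ with the following property. For every large $L$ there is a group $M$ between $H$ and $\Sp(V)$ such that $M\Lambda_F$ is closed, has volume at most $L$, and its invariant probability measure $\mu$ satisfies
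$$|\nu(f)-\mu(f)|\leq L^{-\delta_0}\mathcal S(f)\qquad\text{for all } f\in C_c^\infty(Y).$$
If $M\neq\Sp(V)$, then $M$ lies in the normaliser of $H$, in which $H$ has finite index. The volume of $M\Lambda_F$ is then at least a constant times $|D_F|^{3/2}$. Taking for $L$ a small multiple of $|D_F|^{3/2}$, we obtain $\mu=\mu_Y$.

Next, $\Phi_\TT$ has compact support on $Y$. Indeed, $\omega(x,y)^2\leq h[x]h[y]$ for $h\in\PP_1$. If $h$ has minimum less than $1$ on $\Lambda\in Y$, then $\omega$ vanishes on its minimal vectors, since it takes integer values there. These vectors then lie in a real plane, the $q(x)$ span a space of dimension at most $3$, and $h$ is not perfect. So a lattice with $\Phi_\TT(\Lambda)\neq0$ has no nonzero vector shorter than $t^{-1/2}$.

By Lemma \ref{tame}, $\Phi_\TT|_Y$ is locally constant outside a set that is covered, in finitely many charts, by bounded pieces of algebraic hypersurfaces. The $\varepsilon$-neighbourhood of this set has measure $O(\varepsilon)$ by \cite{Won}. Smoothing the local infimum and supremum of $\Phi_\TT$ at scale $\varepsilon$, we get $f_\pm\in C_c^\infty(Y)$ with
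$$f_-\leq\Phi_\TT\leq f_+,\qquad \mu_Y(f_+-f_-)=O(\varepsilon),\qquad\mathcal S(f_\pm)=O(\varepsilon^{-k}),$$
where $k$ depends only on $\mathcal S$. Hence $\nu(\Phi_\TT)-\mu_Y(\Phi_\TT)=O(\varepsilon+\varepsilon^{-k}|D_F|^{-3\delta_0/2})$. It remains to take for $\varepsilon$ a small negative power of $|D_F|$. Positivity of $c$ follows from Theorem \ref{order}.
\end{proof}

\subsection{Five minimal vectors}

Five vectors have the same length if four equations hold, so one expects this to happen on a surface in $\mathfrak S$. Since $\mathfrak S$ is not a linear space of forms, the expectation has to be checked.

\begin{lemma}\label{five}
Let $\Lambda\in Y$, and let $x_1,\dots,x_5\in\Lambda$ be pairwise non-proportional over $\RR$. The set $Z$ of all $Q\in\mathfrak S$ having $x_1,\dots,x_5$ among their minimal vectors in $\Lambda$ is contained in a countable union of semi-algebraic sets of dimension at most $2$.
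\end{lemma}

\begin{proof}
We may assume that $Z$ is not empty. Then the tensors $x_i\otimes x_i$ are linearly independent. Indeed, a relation equates two positive combinations of them, one of which has at most two terms. The vectors on the two sides span the same space, so they all lie in a plane. But a plane contains at most three pairs of minimal vectors, and their squares are independent.

Let $Z'\supset Z$ be the subset of $\mathfrak S$ defined by $Q[x_1]=\dots=Q[x_5]$. Let $A$ be the space of $a\in\RR^5$ with $\sum a_i=0$. For $a\in A$ define $T_a\in\mathfrak{sp}(V)$ by
$$T_ax=\sum_ia_i\,\omega(x_i,x)\,x_i.$$
By the previous paragraph, $T_a\neq0$ if $a\neq0$. The set $Z'$ is the common zero set of the functions $f_a(Q)=\sum a_iQ[x_i]=\tr(T_aJ)$. Tangent vectors to $\mathfrak S$ at $J$ have the form $[U,J]$ with $U\in\mathfrak{sp}(V)$, and $\tr(T_a[U,J])=\tr(U[J,T_a])$. So $df_a$ vanishes at $Q$ if and only if $T_a$ commutes with $J$.

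Call $Q\in Z'$ \emph{singular} if this happens for some $a\neq0$. Near its other points, $Z'$ is a manifold of dimension $2$. At a singular point, $T_a$ is a skew-Hermitian endomorphism of the Hermitian plane $(V,J)$. It has trace zero because $f_a(Q)=0$. Hence
\begin{equation}\label{square}
T_a^2=-\lambda^2\quad\text{for some }\lambda>0.
\end{equation}
In particular, there are no singular points unless the $x_i$ span $V$, which we now assume. We distinguish three cases.

\medskip\noindent\emph{Case 1: any three of the $x_i$ are linearly independent.}
Let $\mathcal A\subset\mathbb P(A)$ be the set defined by (\ref{square}), and fix $[a]\in\mathcal A$. Then $I=T_a/\lambda$ is a complex structure on $V$ that preserves $\omega$. If $J$ commutes with $I$, then $Q$ is Hermitian for $I$, and such forms make up a space of dimension $4$. A complex line for $I$ contains at most two of the $x_i$, so three of them lie on three distinct lines. Evaluation at these three vectors gives independent functionals on the Hermitian forms. Together with $\det Q=1$, this shows that the points of $Z'$ commuting with $T_a$ form a set of dimension at most $1$. It is therefore enough to prove that $\dim\mathcal A\leq1$.

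Suppose that $\dim\mathcal A\geq2$. Then the variety of all $[a]\in\mathbb P(A\otimes\CC)\cong\mathbb P^3$ with $T_a^2$ scalar contains a surface, and so it meets every line. Apply this to the line of those $a$ that are supported on three given indices. At a point of intersection $T_a$ has rank at most $3$, whence $T_a^2=0$. We have
$$T_a^2x=\sum_{i,j}a_ia_j\,\omega(x_i,x_j)\,\omega(x_j,x)\,x_i,$$
and the three vectors involved are independent. So $a_ia_j\,\omega(x_i,x_j)=0$ for all $i,j$. At least two coordinates of $a$ are nonzero, and it follows that two of the three vectors are orthogonal for $\omega$. On the other hand, three independent vectors cannot be pairwise orthogonal.

Join $i$ and $j$ when $\omega(x_i,x_j)\neq0$. We have shown that this graph on five vertices has no triangle and no independent set of size three. Hence it is a pentagon, and we number it so that $i$ is joined to $i\pm1$ modulo $5$. For $[a]\in\mathcal A$ we get
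$$0=\lambda^2\omega(x_3,x_5)=\omega(T_ax_3,T_ax_5)=a_1a_2\,\omega(x_2,x_3)\,\omega(x_1,x_5)\,\omega(x_2,x_1).$$
Thus $a_1a_2=0$, and by symmetry $a_ia_{i+1}=0$ for all $i$. Then $a$ has at most two nonzero coordinates, which contradicts (\ref{square}). So $\mathcal A$ is empty, contrary to our supposition.

\medskip
In the remaining cases we may assume that $x_1,x_2,x_3$ lie in a plane $\Pi$. Let $Q\in Z$ have minimum $u$. Then $\Lambda\cap\Pi$ is hexagonal, and $Q|_\Pi=uQ_1$, where $Q_1$ is the form on $\Pi$ that takes the value $1$ at $x_1,x_2,x_3$.

\medskip\noindent\emph{Case 2: $\omega$ does not vanish on $\Pi$.}
Let $\Pi'$ be the $\omega$-orthogonal of $\Pi$. With respect to $Q$, the lattice $\Lambda$ has covolume $1$, its dual is $J\Lambda$, and the orthogonal of $\Pi$ is $J\Pi'$. So $\Lambda\cap\Pi$ has the same covolume as $J\Lambda\cap J\Pi'$, hence as $\Lambda\cap\Pi'$. The latter lattice has minimum at least $u$. As the hexagonal lattice is the unique densest one in the plane, $\Lambda\cap\Pi'$ is hexagonal too. Therefore $Q|_{\Pi'}$ is a multiple of one of countably many forms $Q_2$.

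Fix $Q_2$, and choose symplectic bases of $\Pi$ and $\Pi'$ in which $Q_1$ and $Q_2$ are scalar matrices. Then
$$Q=\begin{pmatrix}\alpha&C\\C^T&\beta\end{pmatrix}$$
with positive scalars $\alpha,\beta$. Put $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix $Q$ is symplectic, which means that $\alpha^2+\det C=\beta^2+\det C=1$ and $\alpha jC+\beta Cj=0$. So $\alpha=\beta$ is determined by $C$, and $C$ anticommutes with $j$. This leaves two parameters.

\medskip\noindent\emph{Case 3: $\Pi$ is Lagrangian.}
Choose a complementary Lagrangian plane $\Pi'$ and identify it with the dual of $\Pi$. In Siegel's coordinates,
$$Q[y+z]=uQ_1[y+\Xi z]+u^{-1}Q_1^{-1}[z]\qquad(y\in\Pi,\ z\in\Pi'),$$
where $\Xi:\Pi'\to\Pi$ is symmetric. The components $z_4,z_5$ of $x_4,x_5$ form a basis of $\Pi'$. Fix $u$. The equations $Q[x_4]=Q[x_5]=u$ confine each of $\Xi z_4$ and $\Xi z_5$ to an ellipse or a point. Once $\Xi z_4$ is chosen, the symmetry of $\Xi$ puts $\Xi z_5$ on a line, and at most two choices remain. So there is at most one parameter besides $u$.
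\end{proof}

\begin{theorem}\label{tetra}
All but $O(|D_F|^{3/2-\delta})$ of the classes of binary perfect forms over $F$ have exactly four pairs of minimal vectors. In particular, the proportion of ideal tetrahedra among the cells of the Vorono\"{\i} tessellation modulo $\GL_2(\OO_F)$ is $1-O(|D_F|^{-\delta})$.
\end{theorem}

\begin{proof}
A perfect form has at least four pairs of minimal vectors. If it has exactly four, its Vorono\"{\i} domain is a simplicial cone spanned by matrices of rank one, that is, the cone over an ideal tetrahedron. By Theorem \ref{bianchi} it suffices to show that, for almost all $g\in\Sp(V)$, no $h\in\PP_1$ has five pairs of minimal vectors in $g\Lambda$. Here $\Lambda\in Y$ is fixed.

Suppose that $gx_1,\dots,gx_5$ represent five such pairs. Then $g'=h^{1/2}g$ lies in $\Sp(V)$, and the form $|g'x|^2$ belongs to the set $Z$ of Lemma \ref{five}. The fibres of $\Sp(V)\to\mathfrak S$ have dimension $4$, and $\PP_1$ has dimension $3$. So $g=h^{-1/2}g'$ lies in a countable union of semi-algebraic sets of dimension at most $2+4+3=9$. Since $\dim\Sp(V)=10$ and there are countably many choices of the $x_i$, this is a null set.
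\end{proof}

\begin{corollary}
With $E(F)$ as in (\ref{E}), the ratio $p(F)/E(F)$ converges to a limit strictly larger than $1$ as $|D_F|\to\infty$.
\end{corollary}

\begin{proof}
The limit exists by Theorem \ref{bianchi}. The volume of an ideal tetrahedron is a continuous function of the cross-ratio of its vertices on $\mathbb P^1(\CC)$. It attains its maximum $v_3$ only at $e^{\pm i\pi/3}$ (see \cite{Mil}). For $\varepsilon>0$, let $\TT_\varepsilon$ be the type of four pairs of vectors on four distinct complex lines whose cross-ratios, in every order, are at distance at least $\varepsilon$ from $e^{\pm i\pi/3}$. We claim that $c_{\TT_\varepsilon}>0$ for some $\varepsilon$.

Let $x_1,\dots,x_4\in V$ be pairwise non-proportional over $\RR$. The condition that the $gx_i$ have cross-ratio $e^{\pm i\pi/3}$ implies a polynomial equation on $g\in\Sp(V)$. This equation does not hold identically. To see this, take $g$ generic, so that the vectors $\re(gx_i)\in\RR^2$ are pairwise independent, and compose it with the symplectic map $x\mapsto\tau\re x+i\tau^{-1}\im x$. As $\tau\to\infty$ the four lines tend to distinct real lines, and their cross-ratio tends to a real number. By this and the proof of Theorem \ref{tetra}, for almost every lattice in $Y$ each perfect form is of type $\TT_\varepsilon$ for some $\varepsilon$. Monotone convergence gives $c_{\TT_\varepsilon}\to c>0$ as $\varepsilon\to0$, which proves the claim.

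The Vorono\"{\i} domains of the perfect forms cover $\PP$ (\cite{Koe}, \cite[Theorem 2.4]{BCNS}). So the volumes of the $p(F)$ cells add up to at least the volume of the quotient of hyperbolic space by $\GL_2(\OO_F)$, which is $v_3E(F)$ by \cite[Section 4]{STY}. Each cell has at most $12$ vertices \cite[Theorem 4.1]{STY}, hence bounded volume. The cells of type $\TT_\varepsilon$ have volume at most $v_3-\eta$ for some $\eta>0$. With Theorem \ref{tetra} we obtain
$$v_3E(F)\leq v_3\,p(F)-\eta\,p_{\TT_\varepsilon}(F)+O(|D_F|^{3/2-\delta}),$$
and the corollary follows from $c_{\TT_\varepsilon}>0$.
\end{proof}

\section{Simplicial Vorono\"{\i} domains}

We return to general $(r,s,n)$. The behaviour found in Theorem \ref{tetra} turns out to be a phenomenon of low dimension. We begin with a way of producing non-simplicial domains.

\begin{defn}
Let $\Lambda_0\in X$, and let $S_0$ consist of one vector from each pair $\pm x$ of shortest nonzero vectors of $\Lambda_0$. We call $\Lambda_0$ an \emph{obstruction} if the tensors $x\otimes x$, $x\in S_0$, are linearly dependent, and every linear relation between the $q(x)$, $x\in S_0$, also holds between the $x\otimes x$.
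\end{defn}

\begin{lemma}\label{obstruction}
Assume that $(r,s,n)\neq(0,1,2)$, and let $\TT$ be the type of the non-simplicial Vorono\"{\i} domains. If an obstruction exists, then $c_\TT>0$.
\end{lemma}

\begin{proof}
Let $U\subset\RR^{S_0}$ be the space of the vectors $(Q[x])_{x\in S_0}$, where $Q$ runs over all quadratic forms on $V$. For $g\in\SL(V)$, the map $h\mapsto(h[gx])_{x\in S_0}$ sends $\Sigma$ into $U$. It is onto for $g=1$ by hypothesis, hence for all $g$ near $1$. So for $g$ near $1$ there is an $h_g\in\PP$, depending continuously on $g$, with $h_g[gx]=1$ on $S_0$ and with $h_1$ a multiple of $|x|^2$. If $g$ is close enough to $1$, the minimal vectors of $h_g$ in $g\Lambda_0$ are exactly $\pm gS_0$.

By Lemma \ref{vertex} there is a $g\Lambda_0$-perfect form $h\in B_t$ whose minimal vectors include $gS_0$, with $t$ independent of $g$. Let $u$ be its minimum. The form $h_g-h/u$ is nonnegative on the minimal vectors of $h$ and vanishes precisely on $\pm gS_0$. So the $q(gx)$, $x\in S_0$, span a face of the Vorono\"{\i} domain of $h$. This face is linearly isomorphic to the cone spanned by the $x\otimes x$. These tensors have rank one, so they span distinct extreme rays, and they are dependent. The face is thus not simplicial, and neither is the domain. We conclude by Remark \ref{anyt}.
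\end{proof}

\begin{theorem}\label{simplicial}
Along a primitive sequence of fields, the proportion of classes of perfect forms with a simplicial Vorono\"{\i} domain tends to a limit that depends only on $(r,s,n)$. This limit equals $1$ if and only if $N\leq9$, that is, in the following cases:
\begin{itemize}
\item $n=2$ and the fields are quadratic, cubic, or totally complex quartic;
\item $n=3$ and the fields are imaginary quadratic.
\end{itemize}
In these cases the proportion of classes with exactly $N$ pairs of minimal vectors also tends to $1$.
\end{theorem}

\begin{proof}
The Bianchi case is Theorem \ref{tetra}, so we exclude it. The limit then exists by Theorem \ref{asymptotic}. For $N\geq10$ we construct obstructions in Section \ref{examples}, and Lemma \ref{obstruction} shows that the limit is less than $1$.

Let $N\leq9$ and fix $\Lambda\in X$. For a finite set $S\subset\Lambda$, let $\rho(S)$ be the dimension of the span of the $x\otimes x$, $x\in S$. Let $\mathcal C_S$ be the set of $g\in\SL(V)$ such that $gS$ is the set of shortest vectors of $g\Lambda$. For such $g$ the form $|gx|^2$ is constant on $S$. So $\mathcal C_S$ is contained in an algebraic set of codimension at least $\rho(S)-1$. If some $h\in\PP_1$ has $S_{g\Lambda}(h)=gS$, then $h^{1/2}g\in\mathcal C_S$. As $\dim\PP_1=N-1$, this confines $g$ to a set of codimension at least $\rho(S)-N$.

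Hence, for almost every lattice, the minimal vectors $S$ of every form in $\PP_1$ satisfy $\rho(S)\leq N\leq9$. By a theorem of Dutour Sikiri\'c, Hulek and Sch\"urmann \cite[Theorem 1]{DHS}, every cone of dimension at most $9$ in the perfect cone decomposition of the quadratic forms over $\QQ$, in any number of variables, is simplicial. So $S$ consists of exactly $\rho(S)\leq N$ pairs. A perfect form has at least $N$ pairs of minimal vectors, and its domain is simplicial if it has exactly $N$. Thus $\Phi_\TT$ vanishes almost everywhere for the type $\TT$ of more than $N$ pairs, and Theorem \ref{asymptotic} completes the proof.
\end{proof}

\section{Examples}\label{examples}

It remains to exhibit an obstruction whenever $N\geq10$. The definition is insensitive to scaling, so we ignore covolumes.

\subsection{The root lattice $D_4$}

Suppose that $W\subset V$ is a real subspace of dimension $4$ such that every quadratic form on $W$ is the restriction of an element of $\Sigma$. Put a copy of $D_4$ in $W$, and add to it a lattice in $W^\perp$ with large minimum. The shortest vectors are the $12$ pairs of roots. Their squares lie in a space of dimension $10$, so they are dependent, and the condition on $W$ says that we have an obstruction.

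We take for $W$ the image of a linear map from $\RR^4$, with coordinates $y_1,\dots,y_4$, to $V$. The table gives its components at the first few places. All further entries are zero, and a component involving $i$ is to be put at a complex place.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$n$ & places & components\\
\hline
$\geq4$ & any & $(y_1,y_2,y_3,y_4)$\\
\hline
$3$ & at least three & $(y_2,y_3,y_4)$, $(y_1,y_3,y_4)$, $(y_1,y_2,y_4)$\\
\hline
$3$ & two, not both real & $(y_1,y_2,y_3)$, $(y_4,\,y_1+iy_2,\,y_3)$\\
\hline
$2$ & at least four & $(y_1,y_2)$, $(y_3,y_4)$, $(y_1+y_3,\,y_2+y_4)$, $(y_1+y_4,\,0)$\\
\hline
$2$ & three, not all real & $(y_1,y_2)$, $(y_3,y_4)$, $(y_1+y_3,\,y_2+y_4+iy_2)$\\
\hline
\end{tabular}
\end{center}

The restrictions of the elements of $\Sigma$ are spanned by the real and imaginary parts of the products $\phi\bar\psi$, where $\phi$ and $\psi$ are entries of the same component. In the first three rows one gets all monomials $y_jy_k$ at once. In the last two rows, the first two components give all monomials except $y_1y_3$, $y_1y_4$, $y_2y_3$ and $y_2y_4$. Modulo these first two, the third component gives $y_1y_3$, $y_2y_4$ and $y_1y_4+y_2y_3$. The missing form is $y_1y_4$, from the fourth component, in the fourth row. It is $y_2y_3$, from an imaginary part, in the fifth row.

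The table covers every case with $N\geq10$ except $(r,s,n)=(2,0,3)$.

\subsection{Ternary forms over real quadratic fields}

Here $V=V_1\oplus V_2$ is an orthogonal sum of two spaces of dimension $3$. A relation $\sum\alpha_xq(x)=0$ means that the quadratic form $z\mapsto\sum\alpha_x(x\cdot z)^2$ vanishes on $V_1$ and on $V_2$.

Identify $V$ isometrically with $V_0\perp\RR e$, where $V_0=\{y\in\RR^6:\sum y_i=0\}$ and $|e|=1$, in such a way that
$$V_1=\Pi_1\oplus\RR(f+e),\qquad V_2=\Pi_2\oplus\RR(f-e).$$
Here $f=(1,1,1,-1,-1,-1)/\sqrt6$, and $\Pi_1$ and $\Pi_2$ are the planes of $V_0$ supported on the first three and on the last three coordinates. Let $e_1,\dots,e_6$ be the projections to $V_0$ of the standard basis of $\RR^6$. Put $\tau=1/\sqrt3$, and let $\Lambda_0$ be generated by the twelve vectors
$$x_i^\pm=e_i\pm\tau e.$$

Every element of $\Lambda_0$ has the form $y+k\tau e$, where $y\in A_5^*$ has class $j$ in $A_5^*/A_5=\ZZ/6$ and $k\equiv j\pmod 2$. The class $j\in\{1,\dots,5\}$ has minimum $j(6-j)/6$, which for $j=1$ and $j=5$ is attained only by the $\pm e_i$. The lattice $A_5$ has minimum $2$. So the vectors $\pm x_i^\pm$ have norm $7/6$, and all other nonzero vectors have norm at least $4/3$. Since $\sum e_i=0$, we have the relation
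\begin{equation}\label{six}
\sum_ix_i^+\otimes x_i^+=\sum_ix_i^-\otimes x_i^-.
\end{equation}

Now suppose that $\sum\alpha_iq(x_i^+)+\sum\beta_iq(x_i^-)=0$. In the coordinates $y+ze$ on $V$, the form
$$\sum_i\alpha_i(y_i+\tau z)^2+\sum_i\beta_i(y_i-\tau z)^2$$
then vanishes on $V_1$ and $V_2$. The functions $y_1^2,y_2^2,y_3^2$ are independent on $\Pi_1$, and $y_4^2,y_5^2,y_6^2$ are independent on $\Pi_2$. Hence $\beta_i=-\alpha_i$ for all $i$, and the form equals $4\tau z\sum\alpha_iy_i$. As $z$ is not identically zero on $V_1$ or on $V_2$, the linear form $\sum\alpha_iy_i$ vanishes on $\Pi_1+\Pi_2+\RR f=V_0$. So the $\alpha_i$ are all equal, and our relation is a multiple of (\ref{six}). Therefore $\Lambda_0$ is an obstruction, and the proof of Theorem \ref{simplicial} is complete.

\begin{thebibliography}{BCNS15}

\bibitem[BCNS15]{BCNS}
O. Braun, R. Coulangeon, G. Nebe, S. Sch\"onnenbeck, \emph{Computing in arithmetic groups with Vorono\"{\i}'s algorithm}, J. Algebra \textbf{435} (2015) 263--285.

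\bibitem[BS94]{BS}
P. Buser, P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994) 27--56.

\bibitem[DHS15]{DHS}
M. Dutour Sikiri\'c, K. Hulek, A. Sch\"urmann, \emph{Smoothness and singularities of the perfect form and the second Voronoi compactification of $\mathcal A_g$}, Algebr. Geom. \textbf{2} (2015) 642--653.

\bibitem[EM93]{EM}
A. Eskin, C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993) 181--209.

\bibitem[EMV09]{EMV}
M. Einsiedler, G. Margulis, A. Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. \textbf{177} (2009) 137--212.

\bibitem[GSV23]{GSV}
N. Gargava, V. Serban, M. Viazovska, \emph{Moments of the number of points in a bounded set for number field lattices}, arXiv:2308.15275.

\bibitem[Koe60]{Koe}
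M. Koecher, \emph{Beitr\"age zu einer Reduktionstheorie in Positivit\"atsbereichen I}, Math. Ann. \textbf{141} (1960) 384--432.

\bibitem[Mar03]{Mar}
J. Martinet, \emph{Perfect lattices in Euclidean spaces}, Grundlehren Math. Wiss., vol. 327, Springer, Berlin, 2003.

\bibitem[Mil82]{Mil}
J. Milnor, \emph{Hyperbolic geometry: the first 150 years}, Bull. Amer. Math. Soc. \textbf{6} (1982) 9--24.

\bibitem[MS95]{MS}
S. Mozes, N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995) 149--159.

\bibitem[Sch09]{Sch}
A. Sch\"urmann, \emph{Enumerating perfect forms}, Contemp. Math., vol. 493, Amer. Math. Soc., 2009, 359--377.

\bibitem[STY21]{STY}
K. Scheckelhoff, K. Thalagoda, D. Yasaki, \emph{Perfect forms over imaginary quadratic fields}, arXiv:2105.00593.

\bibitem[Tor26]{dlT}
A. de la Torre Dur\'an, \emph{Perfect forms and torsion bounds in algebraic $K$-theory over totally real and CM fields}, arXiv:2611.06300.

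\bibitem[Vor08]{Vor}
G. Vorono\"{\i}, \emph{Sur quelques propri\'et\'es des formes quadratiques positives parfaites}, J. Reine Angew. Math. \textbf{133} (1908) 97--178.

\bibitem[Wei82]{Weil}
A. Weil, \emph{Adeles and algebraic groups}, Progress in Mathematics, vol. 23, Birkh\"auser, Boston, 1982.

\bibitem[Woe20]{vW}
W. van Woerden, \emph{An upper bound on the number of perfect quadratic forms}, Adv. Math. \textbf{365} (2020) 107031.

\bibitem[Won93]{Won}
R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993) 177--184.

\end{thebibliography}

\end{document}
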